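\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\marg}{marg}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cost}{cost}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\title{The Optimal Error from Linking Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We determine how accurately a social choice function can be implemented, without transfers, by linking $K$ independent decisions. \citet[JS]{JS} proved that the share of wrong decisions can be made to vanish. \citet[BJK]{BJK} repaired the bound behind that theorem, at the price of a factor linear in the number of types. We show that, under a no-ties condition, the smallest expected share of wrong decisions over all mechanisms is $\kappa/\sqrt K+O(\log K/K)$, where $\kappa$ is the value of an explicit convex program. The constant $\kappa$ is at most $\sqrt{2\log \#U}$, where $\#U$ is the number of type profiles, and we find its worst case. Every efficient payoff vector comes from a social choice function that meets the condition. A counterexample shows that the logarithmic bound fails without it.

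\paragraph{Setting}

There are $n$ agents and a finite set $D$ of decisions. Agent $i$'s type is a utility function $u_i\in\R^D$, drawn from a full-support prior $P_i$ on a set $U_i$ of size $m_i$. A lottery $x\in\Delta(D)$ gives the agent $u_i\cdot x$. We identify utility functions that differ by a constant and, outside the examples, normalize each to sum to zero. Let $U=\prod_iU_i$, with product prior $P$. The target is a social choice function $f\colon U\to\Delta(D)$.

This problem is replicated $K$ times. Agent $i$ privately observes $\bu_i=(u_i^1,\dots,u_i^K)$, whose empirical distribution is $\marg\bu_i$. All draws are independent, and payoffs add across problems. A mechanism and a Bayesian equilibrium induce a lottery $g^k(\bu)$ on each problem $k$. Their \emph{error} is
\[
 \frac1K\sum_{k=1}^K\E\|g^k(\bu)-f(u^k)\|,
\]
where $\|\cdot\|$ is the total variation distance. For deterministic $f$, this is the expected share of wrong decisions. Let $\err_K$ be the least error over all mechanisms and equilibria. It is attained by truth-telling in a direct mechanism that is \emph{label-free}, meaning that it commutes with permutations of the problems.\footnote{Apply the revelation principle and compactness, and then average over permutations. The incentive constraints are linear in $g$ and the error is convex.}

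JS take $f$ to be ex ante Pareto efficient and make each agent's reports match a quota $P_i^K\approx P_i$. BJK show that there is an equilibrium in which agent $i$ lies at most $(m_i-1)K\|\marg\bu_i-P_i^K\|$ times. The closest subsequent work is \citet{BK}. They bound the ex post error of a quota mechanism by $\sum_i(m_i-1)\|\marg\bu_i-P_i\|$ and show that no mechanism can lower the coefficients $m_i-1$. In expectation, their guarantee is
\begin{equation}\label{eq:BK}
 \err_K\le\frac1{2\sqrt K}\sum_i(m_i-1)^{3/2}.
\end{equation}

Our mechanism replaces quotas with prices, which it collects by occasionally changing a decision. The relation between quotas and prices is studied by \citet{MMY} and \citet{BK}. Paying agents through other decisions is familiar from repeated games \citep{FLM}. \citet{BGS} and \citet{BJ} use that idea to find the order of the welfare loss in the repeated allocation of a good.\footnote{For discrete values, \citet{BJ} show that this order is typically $K^{-1/2}$. \citet{Cohn} obtains exponential convergence in linked bargaining, where transfers are available and only inefficient allocations count as errors.}

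\paragraph{Optimal error}

For any $x\colon U\to\R^D$, write $x_i(w)=\E[x(w,u_{-i})]$ and let
\[
 G_i^x(v,w)=v\cdot\bigl(x_i(w)-x_i(v)\bigr)
\]
be the \emph{gain} to type $v$ from reporting $w$. Put $G_i=G_i^f$. A \emph{cycle} is a cyclically ordered list of at least two distinct types, and its gain is the sum of the gains along its steps. Types $v,w\in U_i$ are \emph{pooled} if $f(v,\cdot)=f(w,\cdot)$. We call $f$ \emph{regular} if, for each agent $i$, every cycle whose types are not all pooled has strictly negative $G_i$-gain.

A \emph{price vector} is a function $t$ on $U_i$ with $G_i(v,w)\le t(w)-t(v)$ for all $v,w$. For any array of gains, such a function exists exactly when no cycle has positive gain \citep{Rochet}. Let $t_i$ be the price vector that minimizes $\E[t(u_i)^2]$, and let $\sigma_i^2$ be the minimum. Then $t_i$ has mean zero and gives pooled types the same price.

Next we describe the means of payment. A \emph{switch} is a triple $e=(u,d,d')$, with $d$ in the support of $f(u)$ and $d'\ne d$. It stands for replacing $d$ by $d'$ at profile $u$. A \emph{plan} $y$ assigns each switch an intensity $y_e\ge0$. Writing $\one_d$ for the point mass at $d$, define
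\begin{gather*}
 \partial y(u)=\sum_{d,d'}y_{(u,d,d')}(\one_{d'}-\one_d),\\
 \cost(y)=\sum_{u,d,d'}P(u)\,y_{(u,d,d')},\qquad
 \ell_i(y)=\E[u_i\cdot\partial y(u)].
\end{gather*}
Let $C_i$ be the polyhedral cone of plans $y$ for which no cycle of pooled types of agent $i$ has positive $G_i^{\partial y}$-gain.

Let $Z$ be standard normal, with density $\varphi$ and distribution function $\Phi$, and let
\[
 \Gamma(\sigma)=\bigl\{(r^+,r^-): r^++r^-\ge\E|r^+-r^-+\sigma Z|\bigr\}.
\]
A plan $y$ is \emph{feasible} if, for each agent $i$, it can be split into a reward and a punishment,
\begin{equation}\label{eq:feasible}
 y=y_i^++y_i^-,\qquad y_i^\pm\in C_i,\qquad
 \bigl(\ell_i(y_i^+),-\ell_i(y_i^-)\bigr)\in\Gamma(\sigma_i).
\end{equation}
Different agents may use different splits. Define
\[
 \kappa=\min\{\cost(y): y\text{ is feasible}\}.
\]
This convex program does not involve $K$. Its value is zero exactly when every $\sigma_i$ is zero, that is, when $f$ is incentive compatible without linking.

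\begin{thm}\label{thm:rate}
If $f$ is regular, then
\[
 \err_K=\frac{\kappa}{\sqrt K}+O\Bigl(\frac{\log K}{K}\Bigr).
\]
Up to the remainder, this error is attained by a truthful equilibrium of a direct mechanism in which truth-telling secures each agent $i$ an expected payoff per problem of $\E[u_i\cdot f(u)]-O(K^{-1/4})$, whatever strategies the others use.
\end{thm}

The last property is the security property of JS. As in their paper, it implies for efficient $f$ that payoffs converge to the target along every sequence of equilibria.

Let $\nu$ be the number of agents with at least two types. Let $I(p)=\varphi(\Phi^{-1}(p))$, with $I(0)=I(1)=0$.

\begin{thm}\label{thm:log}
If $f$ is regular, then
\begin{equation}\label{eq:log}
 \kappa\le\sqrt{2\log\#U}
 \qquad\text{and}\qquad
 \kappa\le\sqrt{\frac{\nu}{\nu+1}\log\#U}+\sqrt\nu .
\end{equation}
Moreover, over all problems with regular $f$:
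\begin{enumerate}
\item[(i)] if $\nu=1$ and $\#U=m$, the supremum of $\kappa$ is exactly $\frac m2I(\frac1m)$;
\item[(ii)] for each fixed $\nu\ge1$, the supremum of $\kappa$ subject to $\#U\le M$ is asymptotic to $\sqrt{\frac{\nu}{\nu+1}\log M}$ as $M\to\infty$.
\end{enumerate}
Both statements remain true if $f$ is also required to be ex ante Pareto efficient.
\end{thm}

For one informed agent with $3$, $10$, or $100$ types, the coefficient of $K^{-1/2}$ in \eqref{eq:BK} is about $1.4$, $13.5$, or $493$. The sharp coefficient in (i) is about $0.55$, $0.88$, or $1.33$. This does not conflict with the ex post optimality of quotas. The ex post bound permits no error when the realized frequencies equal the prior, whereas our mechanism may punish even then. It can then reward an agent by withholding a punishment, which can take far fewer wrong decisions than a direct reward. Unlike \eqref{eq:BK}, our result is asymptotic: the constant in the remainder depends on the problem.

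\paragraph{Regularity}

Every efficient $f$ has the same ex ante payoffs as a regular social choice function. To see this, let $f'$ minimize $\frac12\E|x(u)|^2$ over social choice functions $x$ that give each agent at least the payoff from $f$, where $|\cdot|$ is the Euclidean norm. By efficiency, $f'$ and $f$ give the same payoffs. The set of attainable payoffs is a polytope, so there are weights $\lambda_i>0$ such that $f'(u)$ maximizes $\sum_i\lambda_iu_i\cdot x$ over $\Delta(D)$ for every $u$. The payoff constraints are linear, so there are multipliers $\mu_i\ge0$ such that $f'(u)$ also maximizes $\sum_i\mu_iu_i\cdot x-|x|^2/2$. Hence $f'(u)$ is the unique maximizer of
\[
 \sum_i(\lambda_i+\mu_i)\,u_i\cdot x-|x|^2/2 .
\]
Fix $i$ and $u_{-i}$, and add the optimality inequalities around a cycle $v_1,\dots,v_r$. All terms but agent $i$'s cancel, leaving
\[
 \sum_jv_j\cdot\bigl(f'(v_{j+1},u_{-i})-f'(v_j,u_{-i})\bigr)\le0,
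\]
with equality only if the lotteries $f'(v_j,u_{-i})$ coincide. Averaging over $u_{-i}$ shows that $f'$ is regular. By the same argument, $f$ itself is regular if it always selects the unique maximizer of a positively weighted sum of utilities.

\paragraph{Counterexample}

One would like $\limsup_K\sqrt K\,\err_K\le\sqrt{2\log\#U}$ for every efficient $f$, regular or not. This is false.

Let $m\ge3$ and $D=\{1,\dots,m\}$. Agent 1 has equally likely types $v_1,\dots,v_m$, and agent 2 has the single utility function $d\mapsto-d$. For $1\le j<m$, put $c_j=j(m-j)$ and $A_j(d)=(d-j-1)_+-(j-d)_+$. Define
\[
 v_j(d)=d-\eta\sum_{\min(j,d)\le l<\max(j,d)}|A_l(d)|/c_l ,
\]
with $\eta>0$ so small that $d-v_j(d)\le0.1$ for all $j,d$. Then $v_{j+1}-v_j=\eta A_j/c_j$. The rule $f(v_j)=j$ maximizes the sum of the two utilities, so it is efficient. It is not regular, because the cycle $v_j,v_{j+1}$ has gain zero. We claim that
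\begin{equation}\label{eq:counter}
 \liminf_K\sqrt K\,\err_K\ge m/15 .
\end{equation}

Take an optimal label-free mechanism. When the vector of type counts is $N$, let $x_N(j)$ be the lottery on the problems of type $v_j$, let $V(N)$ be agent 1's payoff, and let $W(N)$ be the expected number of wrong decisions. Put
\[
 a(N)=\sum_j\Prob_{d\sim x_N(j)}(d\ne j),\qquad
 b(N)=\sum_j\E_{d\sim x_N(j)}[d-j],
\]
so that $|b(N)|\le m\,a(N)$. Uniformly over counts with $N_j=K/m+O(K^{2/3})$, we have $W(N)=(1+o(1))Ka(N)/m$ and
\begin{equation}\label{eq:V}
 \Bigl|V(N)-\sum_jjN_j-\frac Kmb(N)\Bigr|\le(0.1+o(1))\,W(N).
\end{equation}

Let $s=\sqrt{(m^2-1)/12}$ and $r=\lfloor\sqrt K/(ms)\rfloor$. Given $N$ with $|N_j-K/m|\le K^{2/3}$ for all $j$, form $N'$ by changing $rc_j$ problems from type $v_j$ to type $v_{j+1}$, for each $j<m$. Each of the two type vectors can imitate the other, so
\[
 \sum_{j<m}A_j\cdot x_N(j)\le\frac{V(N')-V(N)}{r\eta}\le\sum_{j<m}A_j\cdot x_{N'}(j+1).
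\]
Now $d-j-\one\{d\ne j\}\le A_j(d)\le d-j-1+\one\{d\ne j+1\}$. Also, the term $j=m$ of $b$ is nonpositive and the term $j=1$ is nonnegative. So the left side is at least $b(N)-a(N)$ and the right side is at most $b(N')+a(N')$. It follows that $b(N)-b(N')\le a(N)+a(N')$ and $V(N')-V(N)\le o(1)W(N')$. Since $\sum_jc_j=2ms^2$, inequality \eqref{eq:V} gives
\[
 (2+o(1))\,s\sqrt K=\sum_jj(N'_j-N_j)\le(1.1+o(1))\bigl(W(N)+W(N')\bigr).
\]
The shift $N_j'-N_j=r(2j-m-1)$ satisfies $\frac mK\sum_j(N'_j-N_j)^2\to4$. By the local limit theorem for the multinomial distribution, $\sum_N\min\{\Prob(N),\Prob(N')\}$ tends to $2\Phi(-1)$, the overlap of two standard normal densities whose means are at distance $2$. Finally,
\[
 2K\err_K\ge\sum_N\min\{\Prob(N),\Prob(N')\}\bigl(W(N)+W(N')\bigr).
\]
Thus $\liminf_K\sqrt K\,\err_K\ge2\Phi(-1)s/1.1$, and \eqref{eq:counter} follows from $s\ge m/4$. We leave open the exact constant for social choice functions that are not regular.

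\paragraph{Mechanism}

We now prove the upper bound in Theorem~\ref{thm:rate}. From here on $f$ is regular. A feasible plan exists by Theorem~\ref{thm:log}, whose proof does not use Theorem~\ref{thm:rate}.

Let $K$ be large and put $\e=\sqrt{(n+1)\log K/K}$. Call $\bu_i$ \emph{typical} if each type's frequency is within $\e$ of its prior probability. By Hoeffding's inequality, this fails with probability $O(K^{-2n-2})$. Agent $i$'s \emph{score} is
\[
 z_i(\bu_i)=K^{-1/2}\sum_kt_i(u_i^k),
\]
which is $O(\sqrt{\log K})$ on typical vectors. We use the central limit theorem in the following form \citep[Chapters 3--4]{CGS}: uniformly over $1$-Lipschitz functions $h$,
\begin{equation}\label{eq:CLT}
 \E h(z_i)=\E h(\sigma_iZ)+O(K^{-1/2}).
\end{equation}
The estimate survives if one summand of $z_i$ is fixed or deleted.

\emph{Step 1: collecting the prices.} Fix an optimal plan $y$ with splits $y_i^\pm$, and write $r_i^\pm=\pm\ell_i(y_i^\pm)$. The two numbers $r_i^\pm-\E(\ell_i(y)+\sigma_iZ)_\pm$ are equal, and by \eqref{eq:feasible} their common value $\rho_i$ is nonnegative. If $\sigma_i>0$, then $r_i^\pm>0$, and we set
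\[
 \alpha_i^\pm(z)=\frac{(\ell_i(y)-z)_\pm+\rho_i}{r_i^\pm}.
\]
If $\sigma_i=0$, the score is identically zero, and we set $\alpha_i^\pm=1$. In both cases $\alpha_i^\pm$ is nonnegative and Lipschitz, and at every possible score $z$,
\begin{equation}\label{eq:alpha}
 \sum_\pm\alpha_i^\pm(z)\,\ell_i(y_i^\pm)=\ell_i(y)-z,
 \qquad \E\alpha_i^\pm(\sigma_iZ)=1 .
\end{equation}
Given reports $\bu$, define a plan $Y(\bu)$ by
\[
 Y(\bu)_e=y_e\prod_i\frac{\alpha_i^+(z_i)\,y^+_{i,e}+\alpha_i^-(z_i)\,y^-_{i,e}}{y_e},
\]
with $Y(\bu)_e=0$ if $y_e=0$. The product form lets the same switches serve all agents at once. Indeed, by \eqref{eq:CLT} and \eqref{eq:alpha}, a truthful agent $j$'s factor has expectation $1+O(K^{-1/2})$ conditional on any one type $u_j^k$.

\emph{Step 2: a small correction.} By regularity, no cycle acquires a positive gain if we add a small $\delta>0$ to $G_i(v,w)$ for all unpooled $v,w$. So there is a mean-zero function $q_i$ such that $t_i+q_i$ is a price vector with slack at least $\delta$ on unpooled pairs. Since $y_i^\pm\in C_i$, there are also mean-zero functions $p_i^\pm$ with $G_i^{\partial y_i^\pm}(v,w)\le p_i^\pm(w)-p_i^\pm(v)$ for pooled $v,w$.

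Let $A$ and $B$ be large constants, to be chosen in that order, and put $\beta=B\e^2$. We take $K$ large enough that $A\e\le1$ and $B\e\le1$. Until $A$ and $B$ are fixed, $O(\cdot)$ is uniform in both, and $O_A(\cdot)$ is uniform in $B$. For an agent with at least two types, put $Q_i=\E|u_i|^2>0$ and
\begin{align*}
 \pi_i(\bu_i)&=K^{-1/2}\sum_\pm\alpha_i^\pm(z_i)\sum_kp_i^\pm(u_i^k)+A\e\sum_kq_i(u_i^k),\\
 \theta_i(\bu_i)&=1-\frac1{KQ_i}\Bigl(\frac12\sum_k\bigl(|u_i^k|^2-Q_i\bigr)+\frac{\pi_i(\bu_i)}\beta\Bigr).
\end{align*}
For the other agents put $\theta_i=1$. On typical vectors $\pi_i=O_A(K\e^2)$, so
\begin{equation}\label{eq:theta}
 |\theta_i-1|=O(\e)+O_A(1/B).
\end{equation}
Fix $\eta>0$ such that $\one/\#D+\eta\sum_i\theta_iu_i$ is a full-support lottery for all $u\in U$ and $\theta\in[0,2]^n$, where $\one$ is the vector of ones. With $\gamma=\beta/(\eta+\beta)$, define
\begin{equation}\label{eq:g}
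 g^k(\bu)=(1-\gamma)\Bigl[f(u^k)+\frac{\partial Y(\bu)(u^k)}{\sqrt K}\Bigr]
 +\gamma\Bigl[\frac{\one}{\#D}+\eta\sum_i\theta_i(\bu_i)u_i^k\Bigr].
\end{equation}
The last bracket is a version of the quadratic scoring rule that also collects the small bill $\pi_i$. If all reports are typical, then $Y(\bu)=O((\log K)^{n/2})$, so $g^k(\bu)$ is a lottery for large $B$ and $K$. For arbitrary reports it is a real vector of size $O(K^{n/2})$.

\emph{Step 3: incentives.} For now, evaluate payoffs by \eqref{eq:g} whether or not it is a lottery, and let everyone but agent $i$ be truthful. Drop the subscript $i$. Suppose that the true vector $\bu$ and the report $\hat\bu$ are both typical. Let $L$ be the number of lies, and let $L_1$ be the number in which $u^k$ and $\hat u^k$ are not pooled. Hats mark quantities evaluated at $\hat\bu$. For a function $\phi$ of the type, write $\Delta\phi=\sum_k(\phi(\hat u^k)-\phi(u^k))$. Pooled types have the same price, so $\hat\alpha^\pm-\alpha^\pm=O(L_1/\sqrt K)$.

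The agent's gain from the misreport, divided by $1-\gamma$, has three parts. The part from $f$ is
\begin{equation}\label{eq:part1}
 \sum_kG(u^k,\hat u^k)\le\Delta t+A\e\,\Delta q-A\e\delta L_1 .
\end{equation}

By Step 1, the expectation of $\partial Y$ on problem $k$ is $\sum_\pm\hat\alpha^\pm x^\pm(\hat u^k)$. Here the functions $x^\pm$ depend on neither $k$ nor the report, and they are within $O(\e)$ of the interim versions of $\partial y^\pm$. So the part from the switches is
\[
 K^{-1/2}\sum_\pm\Bigl[\hat\alpha^\pm\sum_ku^k\cdot\bigl(x^\pm(\hat u^k)-x^\pm(u^k)\bigr)
 +(\hat\alpha^\pm-\alpha^\pm)\sum_ku^k\cdot x^\pm(u^k)\Bigr].
\]
The first inner sum is at most $\Delta p^\pm+O(L_1+\e L)$, and $K^{-1/2}\hat\alpha^\pm=O(\e)$. The second inner sum equals $K(\ell(y^\pm)+O(\e))$. By \eqref{eq:alpha}, this part is at most
\begin{equation}\label{eq:part2}
 K^{-1/2}\sum_\pm\hat\alpha^\pm\Delta p^\pm-\Delta t+O(\e L_1+\e^2L).
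\end{equation}

The change in the bill is
\begin{equation}\label{eq:bill}
 \hat\pi-\pi=K^{-1/2}\sum_\pm\hat\alpha^\pm\Delta p^\pm+A\e\,\Delta q+O(\e L_1),
\end{equation}
which is $O_A(\e L)$. By \eqref{eq:theta} and $\sum_k|u^k|^2=KQ(1+O(\e))$, the part from the last bracket of \eqref{eq:g} is
\begin{multline}\label{eq:part3}
 \beta\hat\theta\sum_ku^k\cdot(\hat u^k-u^k)+\beta(\hat\theta-\theta)\sum_k|u^k|^2\\
 =-\frac\beta2\sum_k|\hat u^k-u^k|^2-(\hat\pi-\pi)+O_A(\e^2L).
\end{multline}
By \eqref{eq:part1}--\eqref{eq:part3}, the three parts total at most
\[
 -A\e\delta L_1+O(\e L_1)-\frac{B\e^2}2\sum_k|\hat u^k-u^k|^2+O_A(\e^2L).
\]
Choose $A$ large, and then $B$ large. The total is then at most $-\e^2L$.

\emph{Step 4: the game.} Allow each agent to send only typical vectors. To obtain security, we adapt JS's test for correlated reports. Say that a set $S$ of agents \emph{passes} if the empirical distribution of their joint reports is within $\#S\cdot K^{-1/4}$ of their joint prior in total variation. The empty set passes. If the set of all agents passes, apply \eqref{eq:g}. Otherwise, select a maximal passing set, replace all other reports by fresh draws from the priors, and apply $f$.

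Suppose that $\bu_j$ is drawn from the prior, independently of the reports of a passing set $S\not\ni j$. By Hoeffding's inequality, $S\cup\{j\}$ passes with $\bu_j$ as $j$'s report, except with probability exponentially small in $\sqrt K$. We use this fact twice.

First, fix all typical types at truth-telling, and let the remaining types play an equilibrium of the resulting finite game. Whichever typical vector agent $i$ sends, $\{i\}$ passes. So, outside an event of probability $O(K^{-2n-2})$, the outcome is \eqref{eq:g} evaluated at the others' true vectors. Payoffs therefore differ from those in Step 3 by $O(K^{1+n/2}K^{-2n-2})=o(\e^2)$. Hence truth-telling is optimal for typical types, and we have an equilibrium. By Step 1, its error is at most
\[
 \gamma+K^{-1/2}\cost(y)\bigl(1+O(K^{-1/2})\bigr)+O(K^{-2n-2})
 =\frac\kappa{\sqrt K}+O(\e^2).
\]

Second, let agent $i$ follow this strategy against arbitrary strategies of the others. With probability $1-O(K^{-2n-2})$, the agent is truthful and belongs to every maximal passing set. On that event the agent's payoff per problem, averaged over the fresh draws, is $\E[u_i\cdot f(u)]+O(K^{-1/4})$.

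The direct mechanism that plays the equilibrium strategies on the agents' behalf has the properties stated in Theorem~\ref{thm:rate}.

\paragraph{Lower bound}

To finish the proof of Theorem~\ref{thm:rate}, we turn an optimal label-free mechanism $g$ into a feasible plan of cost $\sqrt K\,\err_K+O(\e)$. This gives $\err_K\ge\kappa/\sqrt K-O(\sqrt{\log K}/K)$. We already know that $\err_K=O(K^{-1/2})$.

The inequality defining $\Gamma(\sigma)$ can be written $r^+\ge\E(r^+-r^-+\sigma Z)_+$. For $\sigma>0$ we have $\E(x+\sigma Z)_+=\max_c\{x\Phi(c)+\sigma\varphi(c)\}$. Hence $(r^+,r^-)\in\Gamma(\sigma)$ if and only if
\begin{equation}\label{eq:Gamma}
 \Phi(-c)\,r^++\Phi(c)\,r^-\ge\sigma\varphi(c)\quad\text{for all }c\in\R .
\end{equation}

\emph{Step 1: rewards and punishments must be large.} Fix an agent $i$ and define
\[
 \tau(\bu_i)=\sum_ku_i^k\cdot\E[g^k(\bu)-f(u^k)\mid\bu_i],\qquad
 \zeta^k(\bu_i)=\E\bigl[\|g^k(\bu)-f(u^k)\|\bigm|\bu_i\bigr].
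\]
Then $\sum_k\E\zeta^k$ and $\E|\tau|$ are $O(\sqrt K)$, and $\tau=O(K)$. For the rest of this step, assume that $\sigma_i>0$. Since a lie on problem $k$ alone is unprofitable,
\begin{equation}\label{eq:local}
 \tau(v,\bu_i^{-k})-\tau(w,\bu_i^{-k})\ge G_i(v,w)-O\bigl(\zeta^k(w,\bu_i^{-k})\bigr).
\end{equation}
The first-order conditions for $t_i$ give multipliers $\mu(v,w)\ge0$, positive only on binding constraints, such that for every function $\phi$ on $U_i$,
\[
 \E[t_i(u_i)\phi(u_i)]=\sum_{v,w}\mu(v,w)\bigl(\phi(w)-\phi(v)\bigr).
\]
Taking $\phi=t_i$ gives $\sum_{v,w}\mu(v,w)G_i(v,w)=\sigma_i^2$. Taking $\phi=-\tau(\cdot,\bu_i^{-k})$ and using \eqref{eq:local} then gives
\begin{equation}\label{eq:cov}
 -\E[t_i(u_i^k)\,\tau\mid\bu_i^{-k}]\ge\sigma_i^2-O\bigl(\E[\zeta^k\mid\bu_i^{-k}]\bigr).
\end{equation}

We weight these inequalities by the solution of Stein's equation. Fix $c\in\R$ and let
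\[
 h(z)=\Phi(\min\{z,c\})\,\Phi(-\max\{z,c\})/\varphi(z).
\]
Direct calculation gives $\E h(Z)=\varphi(c)$ and, for $z\ne c$,
\begin{equation}\label{eq:stein}
 zh(z)-h'(z)\in\{-\Phi(-c),\ \Phi(c)\}.
\end{equation}
Moreover, $0\le h\le1$, $|zh(z)|\le1$, and $|h'|\le1$ \citep[Lemma 2.3]{CGS}, so the estimates below are uniform in $c$. Put $\xi_k=t_i(u_i^k)/(\sigma_i\sqrt K)$, $S=\sum_k\xi_k$, and
\[
 \Lambda=\sum_k\xi_k\,h(S-\xi_k)=Sh(S)-\sum_k\xi_k^2\int_0^1h'(S-x\xi_k)\,dx .
\]
The weight $h(S-\xi_k)$ depends only on $\bu_i^{-k}$. Multiply \eqref{eq:cov} by $h(S-\xi_k)/(\sigma_i\sqrt K)$, take expectations, and sum over $k$. By \eqref{eq:CLT},
\[
 -\E[\Lambda\tau]\ge\sigma_i\sqrt K\,\varphi(c)-O(1).
\]
The second expression for $\Lambda$ shows that $\Lambda=O(1)$. Let $T$ be the event that $\bu_i$ is typical. On $T$, we have $\sum_k\xi_k^2=1+O(\e)$, and $zh(z)$ varies by $O(\e)$ between $S$ and $S-\xi_k$. So by \eqref{eq:stein}, $\Lambda$ is within $O(\e)$ of the interval $[-\Phi(-c),\Phi(c)]$ on $T$. We conclude that
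\begin{equation}\label{eq:tau}
 \Phi(-c)\E[\tau_+\one_T]+\Phi(c)\E[\tau_-\one_T]\ge\sqrt K\bigl(\sigma_i\varphi(c)-O(\e)\bigr).
\end{equation}

\emph{Step 2: extracting a plan.} On problem $k$, record the probability moved from $d$ to $d'$ as
\[
 F^k_{dd'}=\frac{\bigl(f(u^k)-g^k(\bu)\bigr)_+(d)\ \bigl(g^k(\bu)-f(u^k)\bigr)_+(d')}{\|g^k(\bu)-f(u^k)\|},
\]
with $0/0=0$. These movements turn $f(u^k)$ into $g^k(\bu)$, and they sum to the distance between the two lotteries. So the plan
\[
 y_{(u,d,d')}=\sqrt K\,\E[F^k_{dd'}\mid u^k=u]
\]
has cost $\sqrt K\,\err_K$. For any agent $i$ and typical $\bu_i$, define another plan by
\[
 Y_i(\bu_i)_{(u,d,d')}=\E[F^k_{dd'}\mid\bu_i,\ u_{-i}^k=u_{-i}],
 \quad\text{for any $k$ with }u_i^k=u_i .
\]
Neither definition depends on the choice of $k$, because $g$ is label-free. For the same reason, permuting the agent's reports just permutes the interim lotteries. Permuting them along a cycle of pooled types must be unprofitable, so $Y_i(\bu_i)\in C_i$. Thus $C_i$ contains
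\[
 y_i^+=\sqrt K\,\E[Y_i\one_T\one\{\tau>0\}]
 \quad\text{and}\quad
 y_i^-=\sqrt K\,\E[Y_i\one_T\one\{\tau\le0\}].
\]

Averaging the definition of $y$ over $k$ gives
\[
 y_{(u,d,d')}=\sqrt K\,\E\Bigl[\frac{(\marg\bu_i)(u_i)}{P_i(u_i)}\,Y_i(\bu_i)_{(u,d,d')}\one_T\Bigr]+O(\e).
\]
The ratio is $1+O(\e)$ on $T$, so $y=y_i^++y_i^-+O(\e)$. Likewise, $\tau/K=\ell_i(Y_i)+O(\e\cost(Y_i))$ on $T$, so
\[
 \pm\ell_i(y_i^\pm)=K^{-1/2}\E[\tau_\pm\one_T]+O(\e).
\]
By \eqref{eq:tau}, these two numbers satisfy \eqref{eq:Gamma} up to $O(\e)$ whenever $\sigma_i>0$.

\emph{Step 3: removing the discrepancies.} Let $x^\circ(u)=\one/\#D+\eta\sum_iu_i$, with $\eta$ as in \eqref{eq:g}, and let $y^\circ_{(u,d,d')}=f(u)(d)\,x^\circ(u)(d')$. All entries of $y^\circ$ are positive, and $\partial y^\circ=x^\circ-f$. Under this plan, a cycle of pooled types has gain $-\frac\eta2\sum_j|v_{j+1}-v_j|^2<0$. So $y^\circ$ is interior to every $C_i$. For a large constant $A'$, the plan $y'=y+A'\e y^\circ$ therefore splits exactly into $y_i^+\in C_i$ and $y'-y_i^+\in C_i$, and \eqref{eq:Gamma} still holds up to $O(\e)$.

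Now take any fixed feasible plan $y^*$. Its reward and punishment for agent $i$ are both strictly positive when $\sigma_i>0$. So adding $A''\e y^*$ to $y'$, for a large constant $A''$, restores \eqref{eq:Gamma} for all $c$. When $\sigma_i=0$, every plan in $C_i$ satisfies \eqref{eq:feasible} with one of the two parts equal to zero. The resulting plan is feasible and costs $\sqrt K\,\err_K+O(\e)$. This proves Theorem~\ref{thm:rate}.

\paragraph{Worst case}

We turn to Theorem~\ref{thm:log}, starting with the lower bounds in (i) and (ii). For $a,b\ge0$, let $J(a,b)=(a+b)I(\frac b{a+b})$, with $J(0,0)=0$. Then
\begin{equation}\label{eq:J}
 \inf\{ar^++br^-:(r^+,r^-)\in\Gamma(\sigma)\}=\sigma J(a,b).
\end{equation}
For $a,b,\sigma>0$, this follows from \eqref{eq:Gamma} with $\Phi(c)=b/(a+b)$, where $r^\pm=\sigma\E(c+Z)_\pm$ gives equality. Otherwise both sides are zero. In particular, $J$ is nondecreasing in each argument.

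Consider a rationing problem. A decision gives each agent $i\le\nu$ a level $l_i\in\{0,\dots,h_i\}$, where $h_i=m_i-1$. At most one agent may be \emph{cut} below the top level $h_i$. Agent $i$ has types $j\in\{0,\dots,h_i\}$, with utility
\[
 \frac{\min\{l_i,j\}+(1-\eta)\one\{l_i>j\}}{h_i},\qquad 0<\eta<1 .
\]
The rule $f$ finds the first agent whose type $j$ is below the top, if there is one, and cuts that agent to level $j$.

Let $\pi_i$ be the probability that all agents before $i$ have their top types. Then $G_i(j,l)=\pi_i(l-j)/h_i$ for $l\le j$, and $G_i(j,l)=\pi_i(1-\eta)/h_i<\pi_i(l-j)/h_i$ for $l>j$. Every cycle has an upward step, so $f$ is regular.

To make $f$ efficient, add an agent with the single utility function $\sum_i\lambda_i(h_i-l_i)/h_i$, where $\lambda_1=1$ and $\lambda_{i+1}=\lambda_i\eta/h_i$. Give this agent weight $1$ and agent $i$ weight $\lambda_i$. Cutting a top type leaves weighted welfare unchanged. For a type $j<h_i$, a best cut is to level $j$, and it raises welfare by $\lambda_i(h_i-j-1+\eta)/h_i\in[\lambda_{i+1},\lambda_i]$. So $f$ maximizes weighted welfare.

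Adding the price constraints from $j$ to $j+1$ gives $t_i(h_i)-t_i(0)\ge\pi_i(1-\eta)$. Let $\eta\to0$, and let $P_i$ approach the distribution with mass $1/(\nu-i+2)$ on type $0$ and the rest on type $h_i$. Then $\pi_i\to(\nu-i+2)/(\nu+1)$, so
\[
 \liminf\sigma_i^2\ge\frac{\nu-i+1}{(\nu+1)^2}=\frac{\nu\,w_i}{2(\nu+1)},
 \qquad\text{where } w_i=\frac{2(\nu-i+1)}{\nu(\nu+1)}.
\]
Note that $\sum_iw_i=1$.

In any switch, the only informed agent who can gain is the one cut by $f$, and that agent $i$ gains at most $1/h_i$. The only one who can lose is the one cut after the switch, and the loss is at most $1$. So for $0<\delta<1$, every feasible plan satisfies
\[
 \cost(y)\ge\sum_{i\le\nu}\bigl[\delta h_i\,\ell_i(y_i^+)-(1-\delta)\,\ell_i(y_i^-)\bigr]
 \ge\sum_{i\le\nu}\sigma_iJ(\delta h_i,1-\delta).
\]
Take $m_i=\lfloor M^{w_i}\rfloor$. Since $I(p)\sim p\sqrt{2\log(1/p)}$ as $p\to0$, the supremum of $\kappa$ is at least $(1-\delta-o(1))\sqrt{\frac\nu{\nu+1}\log M}$. Letting $\delta\to0$ gives the lower bound in (ii).

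If $\nu=1$, a switch cannot produce both a gain and a loss, so we may use the weights $m-1$ and $1$ in place of $\delta h_1$ and $1-\delta$. The supremum of $\kappa$ is then at least $\frac12J(m-1,1)=\frac m2I(\frac1m)$, which is the lower bound in (i).\footnote{On this one-agent example, the error of JS's mechanism does grow linearly in $m$. A best response contains no cycle of lies, so BJK's bound shows that a typical vector has truthful reports of every type. The agent then never exaggerates by two or more levels, since passing the lie through a truthful problem of the next type doubles its gain. So the number of lies is at least the sum of the reports minus the sum of the true types. By the central limit theorem, the lower limit of $\sqrt K$ times the error is at least the standard deviation of the type divided by $\sqrt{2\pi}$, which approaches $(m-1)/\sqrt{8\pi}$.}

\paragraph{Logarithmic bound}

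It remains to prove the upper bounds in Theorem~\ref{thm:log}. Set $\kappa=\infty$ if no plan is feasible. It suffices to show that every number $B$ with $0<B<\kappa$ satisfies those bounds.

Let $\mathcal A$ be the set of plans in $\bigcap_iC_i$ of cost at most $1$. Let $\mathcal H\subset\R^{2n}$ be the convex hull of the vectors $(\ell_i(y)_+,\ell_i(y)_-)_{i\le n}$ for $y\in\mathcal A$. This set is compact and contains $0$. The set $B\mathcal H$ is disjoint from $\prod_i\Gamma(\sigma_i)$. Otherwise, some nonnegative combination of plans in $\mathcal A$, split for each $i$ by the sign of $\ell_i$, would be feasible and cost at most $B$. The sets $\Gamma(\sigma_i)$ are closed, convex, and upward closed. So strict separation and \eqref{eq:J} give, after rescaling, weights $a_i,b_i\ge0$ with
\begin{equation}\label{eq:dual}
 B=\sum_i\sigma_iJ(a_i,b_i),\qquad
 \sum_i\bigl[a_i\ell_i(y)_++b_i\ell_i(y)_-\bigr]\le1\quad\text{for all }y\in\mathcal A .
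\end{equation}
Let $R_i=\max t_i-\min t_i$. We bound the weights by testing \eqref{eq:dual} on two kinds of plans.

\emph{Rewards.} Suppose that $R_i>0$. Two consecutive values of $t_i$ are at least $R_i/(m_i-1)$ apart. Some price constraint from a type $v$ below this gap to a type $w$ above it must bind. Otherwise, slightly lowering all prices above the gap would reduce the variance. Thus $G_i(v,w)=t_i(w)-t_i(v)\ge R_i/(m_i-1)$.

Consider the plan with intensities $f(v,u_{-i})(d)\,f(w,u_{-i})(d')/P_i(v)$ at the profiles $(v,u_{-i})$, and zero elsewhere. It has cost at most $1$, and $\ell_i=G_i(v,w)$. It treats the pooled types of each $j\ne i$ alike, so it lies in $C_j$. A cycle of agent $i$'s pooled types has gain zero unless it contains $v$. If it enters $v$ from $v'$, its gain is $(G_i(v',w)-G_i(v,w))/P_i(v)$, which is nonpositive because $t_i(v')=t_i(v)$. So the plan lies in $\mathcal A$, and
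\begin{equation}\label{eq:a}
 a_iR_i\le m_i-1 .
\end{equation}
This is where BJK's factor $m_i-1$ enters. It will appear only inside a logarithm.

\emph{Punishments.} For $u\in U$, let $[u]$ be the set of profiles pooled with $u$ in every coordinate. For $u,u'\in U$, let $y^{u,u'}$ have intensities $f(u)(d)\,f(u')(d')/P([u])$ on $[u]$, and zero elsewhere. This plan treats pooled types alike, so it lies in $\mathcal A$. We have $\ell_i(y^{u,u'})=\bar u_i\cdot(f(u')-f(u))$, where $\bar u_i$ is the conditional mean of the types pooled with $u_i$.

Fix $u_i=v$ and $u_i'=w$, and let each of $u_{-i}$ and $u'_{-i}$ follow the prior, with any coupling. The expectation of $\ell_i(y^{u,u'})$ is then an average of $G_i(v',w)$ over types $v'$ pooled with $v$. It is therefore at most $t_i(w)-t_i(v)$, and so
\begin{equation}\label{eq:punish}
 \E\bigl[\ell_i(y^{u,u'})_-\bigr]\ge\bigl(t_i(v)-t_i(w)\bigr)_+ .
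\end{equation}
In particular, $\beta_i:=b_iR_i\le1$ by \eqref{eq:dual}. If $\nu=1$, then \eqref{eq:a} and $\sigma_i\le R_i/2$ give $B\le\frac12J(m-1,1)=\frac m2I(\frac1m)$. This proves (i).

\emph{Punishing all agents at once.} Let $\omega_1,\dots,\omega_n$ be independent and uniform on $[0,1]$. Choose $\psi_i\colon[0,1]\to U_i$ so that $\psi_i(\omega_i)$ has law $P_i$ and $T_i=b_i\,t_i\circ\psi_i$ is nondecreasing. Put $u_i=\psi_i(\omega_i)$, $u_i'=\psi_i(1-\omega_i)$, and
\[
 A_i=b_i\,\ell_i(y^{u,u'})_-,\qquad
 X_i=\bigl(T_i(\omega_i)-T_i(1-\omega_i)\bigr)_+,\qquad M_i=\E X_i .
\]
By \eqref{eq:dual} and \eqref{eq:punish}, $\sum_iA_i\le1$ and $X_i\le\E[A_i\mid\omega_i]$. Hence $\sum_iM_i\le1$. We also have
\begin{equation}\label{eq:var}
 b_i^2\sigma_i^2\le\var X_i\le\beta_iM_i .
\end{equation}
The second inequality holds because $0\le X_i\le\beta_i$. For the first, let $\omega$ be uniform on $[\frac12,1]$, and put $H=T_i(\omega)$ and $L=T_i(1-\omega)$. Then
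\begin{align*}
 b_i^2\sigma_i^2&=\tfrac12(\var H+\var L)+\tfrac14(\E H-\E L)^2,\\
 \var X_i&=\tfrac12\var(H-L)+\tfrac14(\E H-\E L)^2,
\end{align*}
and $H$ and $L$ have nonpositive covariance because they move in opposite directions.

If $p=\Prob(Z>c)$, then $I(p)/p=\E[Z\mid Z>c]$. Jensen's inequality gives $e^{xI(p)/p}\le e^{x^2/2}/p$ for all $x$, so $I(p)\le p\sqrt{2\log(1/p)}$. That is, $J(a,b)\le b\sqrt{2\log(1+a/b)}$. Agents with $\beta_i=0$ contribute nothing to $B$. Summing over the others, \eqref{eq:a} and \eqref{eq:var} give
\begin{equation}\label{eq:B}
 B\le\sum_i\sqrt{2\var X_i\,\log\Bigl(1+\frac{m_i-1}{\beta_i}\Bigr)} .
\end{equation}
Since $\beta_i\le1$, the argument of the logarithm is at most $m_i^{1/\beta_i}$. By \eqref{eq:var} and Cauchy--Schwarz,
\[
 B\le\sum_i\sqrt{2M_i\log m_i}\le\sqrt{2\log\#U}.
\]
This is the first bound in \eqref{eq:log}. The argument of the logarithm in \eqref{eq:B} is also at most $m_i/\beta_i$, and $2\beta_i\log(1/\beta_i)\le1$. So
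\[
 B\le\sum_i\sqrt{2\var X_i\,\log m_i}+\sum_i\sqrt{M_i}
 \le\sqrt{2\log\#U\,\sum\nolimits_i\var X_i}+\sqrt\nu .
\]
The second bound in \eqref{eq:log}, and with it (ii), now follows by applying the next lemma to the informed agents. One can read $A_i$ as bidder $i$'s probability of winning an auction. The estimate \eqref{eq:border} in the proof uses the feasibility inequality for reduced-form auctions \citep{Border}.

\begin{lem}
Let $\omega_1,\dots,\omega_\nu$ be independent and uniform on $[0,1]$. Let $A_1,\dots,A_\nu$ be nonnegative random variables with $\sum_iA_i\le1$. For each $i$, let $X_i$ be a nondecreasing function of $\omega_i$ with $0\le X_i\le\E[A_i\mid\omega_i]$. Then
\[
 \sum_i\var X_i\le\frac{\nu}{2(\nu+1)} .
\]
\end{lem}

\begin{proof}
Scaling down $A_i$ by a function of $\omega_i$, we may assume that $X_i=\E[A_i\mid\omega_i]$. Put $M_i=\E X_i$ and $M_0=1-\sum_{i\ge1}M_i\ge0$. By monotonicity, $(1-\omega)X_i(\omega)\le\int_\omega^1X_i$. Multiplying by $X_i(\omega)$ and integrating gives $\E[(1-\omega_i)X_i^2]\le M_i^2/2$. Therefore
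\begin{equation}\label{eq:Sigma}
 \sum_i\var X_i\le\Sigma-\frac12\sum_{i\ge1}M_i^2,
 \qquad\text{where }\Sigma=\sum_i\E[\omega_iX_i^2].
\end{equation}

Let $W_i=\omega_iX_i\in[0,1]$ have distribution function $F_i$, and put $F=\prod_iF_i$. We compute $\Sigma$ in two ways. The expectation of $\sum_iA_i\one\{W_i>x\}$ is at most the probability $1-F(x)$ that some $W_i$ exceeds $x$, and it is also at most $1-M_0$. So
\begin{equation}\label{eq:border}
 \Sigma=\sum_i\E[A_iW_i]\le\int_0^1\bigl(1-\max\{F(x),M_0\}\bigr)\,dx .
\end{equation}
Since $W_i$ is nondecreasing in $\omega_i$, the events $\{W_i>x\}$ and $\{\omega_i>F_i(x)\}$ agree almost surely. So
\[
 \Sigma=\sum_i\E[W_i^2/\omega_i]
 =\sum_i\int_0^12x\int_{F_i(x)}^1\frac{d\omega}{\omega}\,dx
 =-\int_0^12x\log F(x)\,dx .
\]
Subtracting this identity from twice \eqref{eq:border} yields
\[
 \Sigma\le2\int_0^1\bigl(1-\max\{F(x),M_0\}+x\log F(x)\bigr)\,dx .
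\]
For each $x$, the integrand is largest when $F(x)=\max\{x,M_0\}$. With that choice, the right side equals $(1-M_0^2)/2$. By \eqref{eq:Sigma},
\[
 \sum_i\var X_i\le\frac12\Bigl(1-\sum_{i=0}^\nu M_i^2\Bigr)\le\frac12\Bigl(1-\frac1{\nu+1}\Bigr),
\]
because $M_0,\dots,M_\nu$ sum to $1$.
\end{proof}

\end{document}
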